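\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{introdefn}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\limone}{{\varprojlim}^{1}}
\newcommand{\Qcoh}{\mathsf{Qcoh}\,}
\newcommand{\Bimod}{\mathsf{Bimod}_{k}}
\newcommand{\Fun}{\mathsf{F}}
\newcommand{\Rex}{\mathsf{Rex}}
\newcommand{\lt}{\otimes^{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
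\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{The Derived Eilenberg-Watts Theorem over Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the right exact, direct limit preserving functors from
quasi-coherent sheaves on a quasi-compact quasi-separated scheme $X$ to
quasi-coherent sheaves on an arbitrary scheme $Y$.  When $Y$ is affine, each
such functor is the zeroth cohomology of the integral transform of a unique
``complete'' complex on $X\times Y$, and this correspondence is an equivalence
of categories.  For general $Y$, these complexes are glued by completed
restriction.  Over a field, with $Y$ quasi-compact and quasi-separated, every
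functor comes from a single complex on $X\times Y$ if and only if $X$ or $Y$
is affine.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

This paper classifies the colimit preserving functors between categories of
quasi-coherent sheaves.  The model for such a classification is the theorem of
Eilenberg \cite{E} and Watts \cite{W}:

\begin{thm} \label{thm.classical}
Let $A$ and $B$ be algebras over a commutative ring $k$.  The assignment
$M\mapsto -\otimes_{A}M$ is an equivalence between $k$-central
$A-B$-bimodules and $k$-linear colimit preserving functors
$\mathsf{Mod}\,A\rightarrow\mathsf{Mod}\,B$.
\end{thm}

We fix a commutative ring $k$, a quasi-compact and quasi-separated (qcqs)
$k$-scheme $X$, and a $k$-scheme $Y$.  Products are over $k$, and
$p,q:X\times Y\rightarrow X,Y$ are the projections.  The word {\it sheaf},
unqualified, means quasi-coherent sheaf.  Following \cite{N1}, we write
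$$
\Bimod(X-Y)
$$
for the category of $k$-linear right exact functors
$\Qcoh X\rightarrow\Qcoh Y$ which preserve direct limits.  For a sheaf $\E$ on
$X\times Y$ we put $\M\otimes_{\OO_{X}}\E=q_{*}(p^{*}\M\otimes\E)$.  A functor
$F$ is {\it totally global} if $Fu_{*}=0$ whenever $u$ is the inclusion of an
affine open subset of $X$.  Developing a construction of Van den Bergh
\cite{VdB}, Nyman proved the following.

\begin{thm}[\cite{N1}] \label{thm.nyman}
Let $X$ and $Y$ be separated.  To each $F\in\Bimod(X-Y)$ are attached a sheaf
$W(F)$ on $X\times Y$ and a morphism
$\Gamma_{F}:F\rightarrow-\otimes_{\OO_{X}}W(F)$ with totally global kernel and
cokernel.  It is invertible if $X$ is affine, if $F$ is exact, or if $F$ has
the form $-\otimes_{\OO_{X}}\E$.
\end{thm}

The sheaf $W(F)$ does not determine $F$, since it vanishes when $F$ is totally
global.  The basic example is $F=H^{1}(\mathbb{P}^{1},-)$.  This functor does
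have a kernel in the derived category, namely $\OO_{\mathbb{P}^{1}}[1]$.

For a scheme $Z$, let $D(Z)$ be the derived category of complexes of
$\OO_{Z}$-modules with quasi-coherent cohomology sheaves $\HH^{i}$, and let
$D^{\leq0}(Z)$ consist of the complexes with $\HH^{i}=0$ for $i>0$.  For
$K\in D(X\times Y)$ put
$$
\Phi_{K}=Rq_{*}(Lp^{*}(-)\lt K),\qquad
F_{K}=\HH^{0}\Phi_{K}:\Qcoh X\longrightarrow\Qcoh Y.
$$

\begin{question} \label{question.main}
Is every $F\in\Bimod(X-Y)$ of the form $F_{K}$?  Can $\Bimod(X-Y)$ be
identified with a category of kernels?
\end{question}

To answer this we need two conditions on a kernel.  Let $u:U\rightarrow X$ be
the inclusion of an affine open subset.  A {\it tower for $U$} is a sequence
$\cdots\rightarrow P_{2}\rightarrow P_{1}$ of perfect complexes in
$D^{\leq0}(X)$ whose duals satisfy $\hocolim P_{n}^{\vee}\cong Ru_{*}\OO_{U}$.
Towers always exist (Lemma \ref{lemma.tower}).  If $U$ is the nonvanishing
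locus of a section $s$ of a line bundle $\LL$, one can take $P_{n}=\LL^{-n}$,
with maps given by $s$.

\begin{introdefn}
Let $Y$ be affine.  We call $K\in D(X\times Y)$ a {\it right exact kernel} if
$\Phi_{K}(D^{\leq0}(X))\subset D^{\leq0}(Y)$.  It is a {\it complete kernel}
if, in addition,
$$
\varprojlim H^{i}(Y,\Phi_{K}(P_{n}))=0=\limone H^{i}(Y,\Phi_{K}(P_{n}))
$$
for all $i<0$ and all towers $(P_{n})$.  A {\it completion} of a right exact
kernel $K$ is a morphism from $K$ to a complete kernel which is universal
among such morphisms.
\end{introdefn}

It is enough to test one tower for each member of one affine cover of $X$
(Proposition \ref{prop.complete}).  When $Y$ is not affine, we glue complete
kernels in the way one glues complete modules on a formal scheme.

\begin{introdefn}
A {\it formal kernel} on $X\times Y$ consists of a complete kernel $K_{V}$ on
$X\times V$ for each affine open $V\subset Y$, and a completion
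$\rho_{VV'}:K_{V}|_{X\times V'}\rightarrow K_{V'}$ for each inclusion
$V'\subset V$ of affine opens.  We require that $\rho_{VV}=\operatorname{id}$
and $\rho_{VV''}=\rho_{V'V''}\circ\rho_{VV'}|_{X\times V''}$.  A morphism of
formal kernels is a family of morphisms commuting with the maps $\rho$.
\end{introdefn}

Our main result, proved in Section \ref{section.functor}, is the following.
It has no noetherian, separatedness or flatness hypothesis.

\begin{thm} \label{thm.main}
Let $X$ be qcqs.
\begin{enumerate}
\item If $Y$ is affine, then $K\mapsto F_{K}$ is an equivalence from the full
subcategory of complete kernels in $D(X\times Y)$ to $\Bimod(X-Y)$.  Its
inverse $\WW$ satisfies
$$
\Hom(K,\WW(F))\cong\Hom(F_{K},F)
$$
for every right exact kernel $K$.

\item In this situation $\WW(F)$ is bounded.  If $X\times Y$ is nonempty and
$c$ is its cohomological dimension, then $\HH^{i}\WW(F)=0$ for $i<-c$, and
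$\HH^{-c}\WW(F)\neq0$ for some $F$.

\item For arbitrary $Y$, the category $\Bimod(X-Y)$ is equivalent to the
category of formal kernels on $X\times Y$.  The functor corresponding to
$(K_{V})$ restricts over $V$ to $F_{K_{V}}$.
\end{enumerate}
\end{thm}

We call $\WW$ the {\it derived Eilenberg-Watts functor}.  If $X$ is affine,
formal kernels are just sheaves (Corollary \ref{cor.affine}), and we recover
the theorem of Nyman and Smith \cite{NS} for schemes.  The next result, proved
in Section \ref{section.transformation}, shows that $W(F)$ is the degree zero
part of $\WW(F)$ and computes the error terms in Theorem \ref{thm.nyman}.
Since $W(F)$ and $\Gamma_{F}$ commute with restriction to open subsets of $Y$,
it applies locally to any target.

\begin{thm} \label{thm.presentation}
Let $X$ be separated, let $Y$ be affine, and let $F\in\Bimod(X-Y)$.  There is
a morphism $d:\E_{1}\rightarrow\E_{0}$ of flat sheaves on $X\times Y$ with the
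following properties.
\begin{enumerate}
\item The functors $-\otimes_{\OO_{X}}\E_{j}$ belong to $\Bimod(X-Y)$, and $F$
is the cokernel of
$-\otimes_{\OO_{X}}\E_{1}\rightarrow-\otimes_{\OO_{X}}\E_{0}$.

\item We have $W(F)\cong\cok d\cong\HH^{0}\WW(F)$.  If
$\N_{\M}=\ker(p^{*}\M\otimes d)$, then
$$
(\ker\Gamma_{F})(\M)\cong R^{1}q_{*}\N_{\M},\qquad
(\cok\Gamma_{F})(\M)\cong R^{2}q_{*}\N_{\M}.
$$
\end{enumerate}
Moreover, the totally global objects of $\Bimod(X-Y)$ are exactly the functors
$R^{1}q_{*}(p^{*}(-)\otimes\V)$, where $\V$ is a flat sheaf on $X\times Y$
such that $R^{i}q_{*}(-\otimes\V)=0$ for $i\geq2$.
\end{thm}

One might hope to replace the formal kernel in Theorem \ref{thm.main}(3) by a
single complex, perhaps a non-canonical one.  In Section \ref{section.global}
we determine, over a field, exactly when this is possible for all $F$.

\begin{thm} \label{thm.sharp}
Let $k$ be a field and let $X$ and $Y$ be qcqs.  The following are equivalent.
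\begin{enumerate}
\item $X$ or $Y$ is affine.
\item Every $F\in\Bimod(X-Y)$ is isomorphic to $F_{K}$ for some
$K\in D(X\times Y)$.
\item Every $F\in\Bimod(X-Y)$ is the term $F^{0}$ of an exact $\delta$-functor
$(F^{i})_{i\in\mathbb{Z}}$ from $\Qcoh X$ to $\Qcoh Y$.
\end{enumerate}
If neither scheme is affine, $X$ is proper and $Y$ is noetherian, then (3)
fails for a totally global functor which preserves coherence.
\end{thm}

We close the introduction with a comparison to earlier work.  Exact functors
are classified in \cite{N1} and, for $X$ with affine diagonal, in the chapter
``Functors and Morphisms'' of \cite{Stacks}.  For non-exact functors on a
non-affine scheme, the only classification by sheaves on $X\times Y$ known to
us is Nyman's \cite{N1,N2}.  It treats coherence preserving functors when
$X=\mathbb{P}^{1}$, $Y=\Spec k$ and $k$ is an algebraically closed field.  A
related failure of Theorem \ref{thm.classical} appears in \cite{BCJ}, where
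$\Qcoh X$ is shown not to be dualizable if $X$ is projective of positive
dimension.  The kernel theorems of To\"en \cite{Toen} and of Ben-Zvi, Francis
and Nadler \cite{BFN} start from a functor between enhanced derived
categories.  They do not answer Question \ref{question.main}, because
$\Qcoh X$ usually lacks projectives with which to derive $F$.  Indeed, Theorem
\ref{thm.sharp} shows that $F$ need not have any derived extension.

Several of our tools are adapted from known ones.  Towers are a form of
Deligne's formula for sections over an open set \cite[Appendix]{RD}, and our
completeness condition is modelled on derived completeness of modules.
Section \ref{section.ext} uses Auslander's functor categories \cite{Aus} and a
standard countability argument for fp-injective modules, as in \cite{Pos}.
Section \ref{section.global} exploits the non-exactness of products in
$\Qcoh Y$, which Kanda \cite{Kanda} proved for non-affine divisorial
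noetherian schemes, following examples of Roos and Keller.

\section{Towers and Right Exact Complexes} \label{section.towers}

In this section we construct towers and use them to give a test for right
exactness.  Here and in Section \ref{section.ext}, $Z$ is a qcqs scheme.  We
use the following standard results.

\begin{itemize}
\item[(A)] Every sheaf on $Z$ is a direct limit of finitely presented sheaves
and is the union of its subsheaves of finite type.  The functors $H^{i}(Z,-)$,
and $\Hom(\M,-)$ for $\M$ finitely presented, preserve direct limits.  The
complement of a quasi-compact open set is the zero set of an ideal of finite
type.  If $H^{1}(Z,-)$ vanishes on all sheaves, then $Z$ is affine (Serre's
criterion).  See \cite{Stacks}.

\item[(B)] The category $D(Z)$ is compactly generated, and its compact objects
are the perfect complexes \cite[Theorem 3.1.1]{BV}.  Hence an exact functor on
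$D(Z)$ preserving direct sums has a right adjoint \cite[Theorem 4.1]{Nee}.
Derived direct image along a morphism of qcqs schemes preserves direct sums,
has finite amplitude, and satisfies the projection formula and Tor-independent
basechange \cite[Sections 3.9, 3.10]{Lip}.

\item[(C)] Given an affine open $U\subset Z$ and a perfect complex $P$, there
is an affine morphism $f:Z\rightarrow Z_{0}$, with $Z_{0}$ of finite type over
$\mathbb{Z}$, such that $U$ is the preimage of an affine open set and $P$ is
the derived pullback of a perfect complex \cite[Appendix C and 3.20]{TT}.

\item[(D)] If $Z$ is noetherian and $N$ is bounded with coherent cohomology,
there is a morphism from a perfect complex to $N$ which is invertible on
$\HH^{i}$ for all $i\geq0$ \cite[Theorem 4.1]{LN}.
\end{itemize}

If $Z$ is of finite type over $\mathbb{Z}$, then the bounded complexes with
coherent cohomology form an {\it essentially countable} category: there are
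countably many isomorphism classes, and the $\Hom$ groups are countable.
Indeed, coherent sheaves are glued from finitely many finite modules over
countable rings, their $\Ext$ groups are countable by the local-to-global
spectral sequence, and a bounded complex is a finite extension of shifted
sheaves.

For an affine open $u:U\rightarrow Z$, put $E_{U}=Ru_{*}\OO_{U}$.  The
projection formula gives
\begin{equation} \label{eqn.projection}
H^{i}(Z,N\lt E_{U})\cong H^{i}(U,N)=\Gamma(U,\HH^{i}N)
\qquad(N\in D(Z)).
\end{equation}

\begin{lemma} \label{lemma.generate}
If $U_{1},\ldots,U_{r}$ is an affine open cover of $Z$, then the localizing
subcategory $\mathsf{L}$ generated by the $E_{U_{i}}$ is all of $D(Z)$.
\end{lemma}

\begin{proof}
Since $\OO_{U_{i}}$ generates $D(U_{i})$, the category $\mathsf{L}$ contains
the direct image of $D(U_{i})$.  Thus $Rw_{*}w^{*}N\in\mathsf{L}$ for every
$N\in D(Z)$ and every quasi-compact open $w:U'\rightarrow Z$ contained in some
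$U_{i}$.  By the Mayer-Vietoris triangle and induction on $s$, the same holds
when $U'\subset U_{1}\cup\cdots\cup U_{s}$.  Take $U'=Z$.
\end{proof}

\begin{lemma} \label{lemma.tower}
The derived pullback of a tower along an affine morphism is a tower.  Every
affine open $U\subset Z$ has a tower $(P_{n})$, and
\begin{equation} \label{eqn.deligne}
H^{0}(U,N)\cong\varinjlim\Hom(P_{n},N)
\end{equation}
naturally in $N\in D(Z)$.
\end{lemma}

\begin{proof}
For an affine morphism $f$, basechange gives $Lf^{*}E_{U}\cong E_{f^{-1}U}$,
which proves the first assertion.  Formula (\ref{eqn.deligne}) follows from
(\ref{eqn.projection}) and the definition of a tower.  To prove existence, we
may assume by (C) that $Z$ is of finite type over $\mathbb{Z}$.

Let $I$ be the category of pairs $(P,x)$, where $P\in D^{\leq0}(Z)$ is perfect
and $x\in H^{0}(U,P)$.  Its morphisms are those preserving the marked
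elements.  Let $Q$ be any perfect complex.  Applying (D) to $\tau^{\leq0}Q$,
we see that each element of $H^{0}(U,Q)$ has the form $g(x)$ for some
$(P,x)\in I$ and $g:P\rightarrow Q$.  If $g(x)=0$, then $x$ lifts to the
perfect complex $\operatorname{cone}(g)[-1]$.  By the previous sentence, there
is then a morphism $(P',x')\rightarrow(P,x)$ in $I$ whose composite with $g$
is zero.  Since any two objects of $I$ receive maps from their direct sum, it
follows that $I$ is cofiltered and that
$$
\varinjlim_{(P,x)\in I^{\mathrm{op}}}\Hom(P,Q)\cong H^{0}(U,Q).
$$
As $I$ is essentially countable, it has a cofinal sequence $(P_{n},x_{n})$.
The elements $x_{n}\in\Hom(P_{n}^{\vee},E_{U})$ induce a morphism
$\hocolim P_{n}^{\vee}\rightarrow E_{U}$.  It becomes invertible on applying
$\Hom(Q^{\vee},-)$ for any perfect $Q$, so it is invertible by (B).
\end{proof}

The first part of the next lemma is known; see
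\cite[Proposition 9.6.1.2]{SAG}.

\begin{lemma} \label{lemma.enough}
\begin{enumerate}
\item For $N\in D^{\leq0}(Z)$, there is a morphism
$\oplus_{a}P_{a}\rightarrow N$ which is epic on $\HH^{0}$, with each $P_{a}$
perfect and in $D^{\leq0}(Z)$.
\item Every finitely presented sheaf $\M$ is isomorphic to $\HH^{0}P$ for some
perfect $P\in D^{\leq0}(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eqn.deligne}), each section of $\HH^{0}N$ over an affine open set is
in the image of some morphism $P_{n}\rightarrow N$.  This proves (1).

For (2), a finite subsum in (1) gives $P'\rightarrow\M$ which is epic on
$\HH^{0}$.  Complete it to a triangle $N\rightarrow P'\rightarrow\M$.  Then
$N\in D^{\leq0}(Z)$, and $\HH^{0}N=\ker(\HH^{0}P'\rightarrow\M)$ is of finite
type.  So there is a perfect $P''\in D^{\leq0}(Z)$ and a morphism
$P''\rightarrow N$ which is epic on $\HH^{0}$.  Let $P$ be the cone of
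$P''\rightarrow P'$.
\end{proof}

\begin{defn}
A complex $K\in D(Z)$ is {\it right exact} if $H^{i}(Z,N\lt K)=0$ for all
$i>0$ and all $N\in D^{\leq0}(Z)$.
\end{defn}

For example, $E_{U}$ is right exact by (\ref{eqn.projection}).  If $K$ is
right exact, the triangle
$\tau^{\leq-1}N\rightarrow N\rightarrow\HH^{0}N$ shows that
\begin{equation} \label{eqn.truncate}
H^{0}(Z,N\lt K)\overset{\cong}{\longrightarrow}H^{0}(Z,\HH^{0}N\lt K)
\qquad(N\in D^{\leq0}(Z)).
\end{equation}

\begin{lemma} \label{lemma.test}
Let $\mathsf{P}$ be a class of objects of $D^{\leq0}(Z)$.  Suppose each
$N\in D^{\leq0}(Z)$ receives a morphism, epic on $\HH^{0}$, from a direct sum
of objects of $\mathsf{P}$.  If $H^{i}(Z,P\lt K)=0$ for all $i>0$ and
$P\in\mathsf{P}$, then $K$ is right exact.
\end{lemma}

\begin{proof}
Let $N\in D^{\leq0}(Z)$.  We construct compatible morphisms
$N_{m}\rightarrow N$ whose cones $Q_{m}$ lie in degrees $\leq-m$, starting
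with $N_{0}=0$.  Given $N_{m}$, choose a direct sum $P_{m}$ of objects of
$\mathsf{P}$ and a morphism $P_{m}[m]\rightarrow Q_{m}$ which is epic on
$\HH^{-m}$.  Let $Q_{m+1}$ be its cone.  The octahedral axiom provides a
factorization $N_{m}\rightarrow N_{m+1}\rightarrow N$ whose two maps have
cones $P_{m}[m]$ and $Q_{m+1}$.  By induction, $H^{i}(Z,N_{m}\lt K)=0$ for
$i>0$.  Since $N\cong\hocolim N_{m}$ and $R\Gamma(Z,-\lt K)$ preserves direct
sums, the same holds for $N$.
\end{proof}

\section{Extensions of Functors} \label{section.ext}

Here we prove the vanishing result (Proposition \ref{prop.key}) which takes
the place of projective resolutions in $\Qcoh Z$.

Let $\Fun=\Fun(Z)$ be the category of additive functors from $\Qcoh Z$ to
abelian groups which preserve direct limits.  Let $\Rex(Z)$ be its full
subcategory of right exact functors.  By (A), restriction identifies $\Fun$
with the category of all additive functors on the essentially small category
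$\mathsf{C}$ of finitely presented sheaves.  Thus $\Fun$ is a Grothendieck
category in which exactness is tested objectwise.  The functors
$h^{\M}=\Hom(\M,-)$, for $\M\in\mathsf{C}$, are projective generators, and
$\Hom(h^{\M},G)=G(\M)$.  An object of $\Fun$ is {\it finitely} (resp.
{\it countably}) {\it presented} if it is the cokernel of a morphism between
finite (resp. countable) sums of these generators.

\begin{lemma} \label{lemma.ext}
Let $G\in\Rex(Z)$ and $E\in\Fun$.
\begin{enumerate}
\item If $E$ is finitely presented, then $\Ext^{i}(E,G)=0$ for $i\geq1$.
\item If $E$ is countably presented, then $\Ext^{i}(E,G)=0$ for $i\geq2$.
\item If $E$ is the union of an increasing sequence of finitely presented
subfunctors, then $\Ext^{1}(E,G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finitely presented $E$ has a projective resolution
$$
0\rightarrow h^{\M''}\rightarrow h^{\M}\rightarrow h^{\M'}\rightarrow
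E\rightarrow0
$$
coming from an exact sequence $\M'\rightarrow\M\rightarrow\M''\rightarrow0$ in
$\mathsf{C}$.  Applying $\Hom(-,G)$ gives the complex
$G\M'\rightarrow G\M\rightarrow G\M''\rightarrow0$, which is exact in positive
degrees.  This proves (1).

In (2) and (3), $E$ is the direct limit of a sequence of finitely presented
functors $E_{n}$.  The exact sequence
$0\rightarrow\oplus E_{n}\rightarrow\oplus E_{n}\rightarrow E\rightarrow0$,
together with (1), gives (2) and shows that
$\Ext^{1}(E,G)=\limone\Hom(E_{n},G)$.  In (3), the transition maps of this
inverse system are onto, by (1) applied to $E_{n+1}/E_{n}$.  Hence its
$\limone$ vanishes.
\end{proof}

\begin{lemma} \label{lemma.T}
There is an exact functor $T:D(Z)\rightarrow D(\Fun)$ which preserves direct
sums and satisfies
$$
H^{i}(TK)(\M)\cong H^{i}(Z,\M\lt K)
$$
naturally in $K\in D(Z)$ and $\M\in\Qcoh Z$.
\end{lemma}

\begin{proof}
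Let $\mathsf{S}$ be the Grothendieck category of additive functors from
$\mathsf{C}$ to sheaves of abelian groups on $Z$.  If $K$ is a K-flat complex
of $\OO_{Z}$-modules, then $\M\mapsto\M\otimes K$ is a complex in
$\mathsf{S}$.  This defines an exact functor $D(Z)\rightarrow D(\mathsf{S})$.
Let $T$ be its composite with $R\Gamma:D(\mathsf{S})\rightarrow D(\Fun)$.

Derived global sections commute with evaluation at $\M\in\mathsf{C}$, because
their left adjoints commute: these are the constant sheaf functor and
$h^{\M}\lt_{\mathbb{Z}}-$.  This gives the formula for $\M\in\mathsf{C}$, and
so $T$ preserves direct sums by (B).

To extend the formula to all $\M$, we must check that the functors
$H^{i}(Z,-\lt K)$ preserve direct limits of sheaves.  The complexes $K$ for
which this holds for all $i$ form a localizing subcategory.  It contains each
$E_{U}$ by (\ref{eqn.projection}), so Lemma \ref{lemma.generate} applies.
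\end{proof}

Let $P\in D^{\leq0}(Z)$ be perfect.  Then $\M=\HH^{0}P$ is finitely presented,
and
$$
H^{i}(TP^{\vee})=\Hom_{D(Z)}(P,(-)[i]).
$$
This functor vanishes for $i<0$ and for $i\gg0$, and it equals $h^{\M}$ for
$i=0$.  In particular, there is a canonical morphism
$h^{\M}\rightarrow TP^{\vee}$.

\begin{prop} \label{prop.key}
Let $P$ and $\M$ be as above, and let $G\in\Rex(Z)$.  Then
$\Hom(TP^{\vee},G[j])=0$ for $j>0$, and the restriction map
$$
\Hom(TP^{\vee},G)\longrightarrow\Hom(h^{\M},G)=G(\M)
$$
is bijective.
\end{prop}

\begin{proof}
Write $E^{i}=H^{i}(TP^{\vee})$.

{\it Step 1: Each $E^{i}$ is countably presented.}  Choose
$f:Z\rightarrow Z_{0}$ as in (C), with $P\cong Lf^{*}P_{0}$.  Since $f$ is
affine, $E^{i}=E_{0}^{i}\circ f_{*}$, where
$E_{0}^{i}=\Hom(P_{0},(-)[i])\in\Fun(Z_{0})$.  The category of coherent
sheaves on $Z_{0}$ is essentially countable, and $E^{i}_{0}$ takes countable
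values on it.  Hence $E_{0}^{i}$ is countably presented.  Composition with
$f_{*}$ is exact, preserves direct sums, and takes $h^{\N}$ to $h^{f^{*}\N}$.
So $E^{i}$ is countably presented as well.

{\it Step 2: Every finitely generated subfunctor of $E^{1}$ is finitely
presented.}  Such a subfunctor is the image of a morphism
$h^{\N}\rightarrow E^{1}$ with $\N\in\mathsf{C}$, corresponding to some
$\xi:P\rightarrow\N[1]$.  Form a triangle
$$
\N\longrightarrow P'\longrightarrow P\overset{\xi}{\longrightarrow}\N[1].
$$
Then $P'\in D^{\leq0}(Z)$.  Over an affine open set, represent $P$ by a
bounded complex of finitely generated projective modules in degrees $\leq0$,
and $\xi$ by a map $P^{-1}\rightarrow\N$.  There $\N'=\HH^{0}P'$ is the
cokernel of a map $P^{-1}\rightarrow P^{0}\oplus\N$.  Thus $\N'\in\mathsf{C}$.
The triangle yields an exact sequence
$h^{\N'}\rightarrow h^{\N}\rightarrow E^{1}$, as required.

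{\it Step 3: We conclude.}  By Steps 1 and 2, $E^{1}$ is the union of an
increasing sequence of finitely presented subfunctors.  Lemma \ref{lemma.ext}
therefore gives
$$
\Hom(E^{i}[-i],G[j])=\Ext^{i+j}(E^{i},G)=0\qquad(i\geq1,\ j\geq0).
$$
The cone $C$ of $h^{\M}\rightarrow TP^{\vee}$ is a finite extension of the
objects $E^{i}[-i]$ with $i\geq1$, so $\Hom(C,G[j])=0$ for $j\geq0$.  Hence
$\Hom(TP^{\vee},G[j])\cong\Ext^{j}(h^{\M},G)$ for $j\geq0$.  As $h^{\M}$ is
projective, the proposition follows.
\end{proof}

\section{The Derived Eilenberg-Watts Functor} \label{section.functor}

We first classify $\Rex(Z)$ for a qcqs scheme $Z$.  Theorem \ref{thm.main}
will follow by taking $Z=X\times V$, with $V\subset Y$ affine.

\subsection{Construction of the Kernel}
For $K\in D(Z)$, put
$$
G_{K}=H^{0}(TK)=H^{0}(Z,-\lt K)\in\Fun.
$$
If $K$ is right exact, the long exact cohomology sequence shows that
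$G_{K}\in\Rex(Z)$.  By (B), $T$ has a right adjoint
$T^{!}:D(\Fun)\rightarrow D(Z)$.

\begin{prop} \label{prop.kernel}
Let $G\in\Rex(Z)$ and $K=T^{!}G$.  Then $K$ is right exact, and the morphism
$\epsilon:G_{K}\rightarrow G$ induced by the counit is invertible.  For every
right exact $L$, the map
\begin{equation} \label{eqn.adjunction}
\Hom(L,K)\longrightarrow\Hom(G_{L},G),\qquad s\mapsto\epsilon\circ G_{s},
\end{equation}
is bijective.
\end{prop}

\begin{proof}
Let $P\in D^{\leq0}(Z)$ be perfect.  By adjunction,
$$
H^{j}(Z,P\lt K)=\Hom(P^{\vee},K[j])=\Hom(TP^{\vee},G[j]).
$$
This vanishes for $j>0$ by Proposition \ref{prop.key}.  So $K$ is right exact
by Lemmas \ref{lemma.enough}(1) and \ref{lemma.test}.

Let $\M=\HH^{0}P$ and let $\pi:P\rightarrow\M$ be the canonical map.  For
$j=0$, Proposition \ref{prop.key} gives a bijection
$H^{0}(Z,P\lt K)\rightarrow G(\M)$.  It sends $s:P^{\vee}\rightarrow K$ to
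$\epsilon_{\M}(G_{s}(\pi))$, where we regard $\pi$ as an element of
$G_{P^{\vee}}(\M)$.  Now $G_{s}(\pi)$ is the composite
$$
\OO_{Z}\longrightarrow P\lt P^{\vee}
\overset{\pi\otimes s}{\longrightarrow}\M\lt K.
$$
Hence our bijection factors as
$$
H^{0}(Z,P\lt K)\overset{\pi\otimes1}{\longrightarrow}G_{K}(\M)
\overset{\epsilon_{\M}}{\longrightarrow}G(\M).
$$
The first map is bijective by (\ref{eqn.truncate}), so $\epsilon_{\M}$ is
bijective.  By Lemma \ref{lemma.enough}(2), $\epsilon$ is invertible.

Finally, if $L$ is right exact, then $TL$ lies in degrees $\leq0$.  Therefore
$\Hom(L,K)=\Hom(TL,G)=\Hom(G_{L},G)$.
\end{proof}

In particular, $T^{!}$ is fully faithful on $\Rex(Z)$.

\subsection{Properties of the Kernel}
We say that $K$ is {\it complete along} a tower $(P_{n})$ on $Z$ if both
$\varprojlim$ and $\limone$ of the inverse system $H^{i}(Z,P_{n}\lt K)$ vanish
for every $i<0$.

\begin{prop} \label{prop.complete}
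For a right exact $K\in D(Z)$, the following are equivalent.
\begin{enumerate}
\item $K\cong T^{!}G$ for some $G\in\Rex(Z)$.
\item $K$ is complete along every tower.
\item There is an affine open cover of $Z$, each of whose members has a tower
along which $K$ is complete.
\end{enumerate}
\end{prop}

\begin{proof}
A tower $(P_{n})$ for $U$ gives Milnor exact sequences, natural in $K$:
\begin{multline} \label{eqn.milnor}
0\rightarrow\limone H^{i-1}(Z,P_{n}\lt K)\rightarrow\Hom(E_{U},K[i])\\
\rightarrow\varprojlim H^{i}(Z,P_{n}\lt K)\rightarrow0.
\end{multline}

Assume (1).  For $i<0$, the complex $L=E_{U}[-i]$ is right exact and
$G_{L}=0$, by (\ref{eqn.projection}).  So the middle term of
(\ref{eqn.milnor}) vanishes by (\ref{eqn.adjunction}).  To obtain (2), it
remains to show that the last map in (\ref{eqn.milnor}) is injective for
$i=0$.  Suppose $s:E_{U}\rightarrow K$ vanishes on each $P_{n}^{\vee}$.  Since
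$G_{E_{U}}=\varinjlim G_{P_{n}^{\vee}}$, we have $G_{s}=0$.  Thus $s=0$ by
(\ref{eqn.adjunction}).

Condition (2) implies (3) by Lemma \ref{lemma.tower}.

Assume (3), and put $K'=T^{!}G_{K}$.  By (\ref{eqn.adjunction}), there is a
morphism $\eta:K\rightarrow K'$ with $G_{\eta}$ invertible.  Let $U$ and
$(P_{n})$ be as in (3).  Both $K$ and $K'$ are right exact and complete along
$(P_{n})$.  So for both of them, only the inverse system in degree zero
contributes to (\ref{eqn.milnor}).  By (\ref{eqn.truncate}), $\eta$ is
invertible on that system.  Hence $\Hom(E_{U},\eta[i])$ is bijective for all
$i$ and all $U$ in the cover.  Lemma \ref{lemma.generate} shows that $\eta$ is
invertible.
\end{proof}

The {\it cohomological dimension} of a nonempty $Z$ is the largest integer $c$
such that $H^{c}(Z,-)$ is nonzero on $\Qcoh Z$.  By (B) and truncation,
$H^{i}(Z,N)=0$ for all $i>c$ and $N\in D^{\leq0}(Z)$.

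\begin{prop} \label{prop.amplitude}
Let $G\in\Rex(Z)$ and $K=T^{!}G$.  Then $K$ is bounded, and $\HH^{i}K=0$ for
$i<-c$.  If $G=H^{c}(Z,-)$, then $\HH^{-c}K\neq0$.  If $Z$ is separated, then
$K\in D^{\leq0}(Z)$.
\end{prop}

\begin{proof}
If $L=\tau^{\leq-c-1}K$, then $TL$ lies in negative degrees.  So
$\Hom(L,K)=\Hom(TL,G)=0$, which forces $L=0$.  The complex $\OO_{Z}[c]$ is
right exact, and its associated functor is $H^{c}(Z,-)$.  For this $G$,
(\ref{eqn.adjunction}) gives a nonzero morphism $\OO_{Z}[c]\rightarrow K$, and
hence a nonzero section of $\HH^{-c}K$.

By (\ref{eqn.projection}), $\Gamma(U,\HH^{i}K)=H^{i}(Z,E_{U}\lt K)$.  Since
$K$ is right exact and $E_{U}$ is bounded, this vanishes for $i\gg0$.  If $Z$
is separated, then $E_{U}$ is a sheaf, and it vanishes for $i>0$.
\end{proof}

\subsection{Proof of the Classification}
Suppose $Y=\Spec B$ and $Z=X\times Y$.  We identify sheaves on $Y$ with
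$B$-modules.  For $G\in\Rex(Z)$, the action of $B$ on $p^{*}\M$ makes
$G(p^{*}\M)$ a $B$-module.

\begin{lemma} \label{lemma.scalars}
The assignment $G\mapsto Gp^{*}$ is an equivalence
$\Rex(Z)\rightarrow\Bimod(X-Y)$.
\end{lemma}

\begin{proof}
The morphism $p$ is affine, so $p_{*}$ preserves colimits of sheaves.  Let
$F\in\Bimod(X-Y)$ and $\N\in\Qcoh Z$.  The $B$-module $F(p_{*}\N)$ has a
second action of $B$, induced by the action on $\N$.  Let $F^{\sharp}(\N)$ be
its largest quotient on which the two actions agree.  Then
$F^{\sharp}\in\Rex(Z)$.

Since $F$ is $k$-linear and preserves colimits,
$F(p_{*}p^{*}\M)=F(\M\otimes_{k}B)\cong F(\M)\otimes_{k}B$.  Hence
$F^{\sharp}p^{*}\cong F$.  Conversely, $\N$ is the largest quotient of
$p^{*}p_{*}\N\cong\N\otimes_{k}B$ on which the two actions of $B$ agree.
Since any $G\in\Rex(Z)$ preserves colimits, $(Gp^{*})^{\sharp}\cong G$.  These
isomorphisms are natural in $F$ and $G$.
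\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
{\it Step 1: We treat affine $Y$.}  For $N\in D^{\leq0}(Z)$, we have
$Rp_{*}N\in D^{\leq0}(X)$, and the counit $Lp^{*}Rp_{*}N\rightarrow N$ is epic
on $\HH^{0}$.  By Lemma \ref{lemma.test}, the right exact kernels are
therefore exactly the right exact complexes on $Z$.  For such a kernel,
$F_{K}\cong G_{K}p^{*}$ by (\ref{eqn.truncate}).

A tower for $U\subset X$ pulls back to a tower for $U\times Y$, and these open
sets cover $Z$.  By Proposition \ref{prop.complete}, the complete kernels are
thus exactly the complexes isomorphic to $T^{!}G$ with $G\in\Rex(Z)$.  Define
$$
\WW(F)=T^{!}(F^{\sharp}).
$$
Part (1) now follows from Proposition \ref{prop.kernel} and Lemma
\ref{lemma.scalars}, and part (2) from Proposition \ref{prop.amplitude}.

{\it Step 2: We glue.}  Let $Y$ be arbitrary, and let $V'\subset V$ be affine
open subsets.  If $K$ is a right exact kernel on $X\times V$, then its
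restriction to $X\times V'$ is a right exact kernel with functor
$F_{K}|_{V'}$.  Let $K'$ be a complete kernel on $X\times V'$.  By (1),
\begin{equation} \label{eqn.glue}
\Hom(K|_{X\times V'},K')\cong\Hom(F_{K}|_{V'},F_{K'}).
\end{equation}
By (1) and Yoneda's lemma, the completions on the left correspond to the
isomorphisms on the right.  The bijections (\ref{eqn.glue}) respect
composition and restriction.

The category of formal kernels is therefore equivalent to the category of
families $F_{V}\in\Bimod(X-V)$ with transitive isomorphisms
$F_{V}|_{V'}\cong F_{V'}$.  A sheaf on $Y$ amounts to a compatible family of
sheaves on its affine open subsets, and colimits are computed locally.  So the
category of such families is equivalent to $\Bimod(X-Y)$.
\end{proof}

\begin{cor} \label{cor.affine}
If $X$ is affine, then $\E\mapsto-\otimes_{\OO_{X}}\E=F_{\E}$ is an
equivalence from $\Qcoh(X\times Y)$ to $\Bimod(X-Y)$.
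\end{cor}

\begin{proof}
Use the cover $\{X\}$ and the constant tower $\OO_{X}$ in Proposition
\ref{prop.complete}.  It shows that the complete kernels on $X\times V$ are
the sheaves.  Their restrictions are again complete, so all the maps
$\rho_{VV'}$ in a formal kernel are invertible.
\end{proof}

Without completeness the kernel is not unique, even for the functors
classified in \cite{N1}.

\begin{example}
Let $k$ be a field, $X=\mathbb{P}^{1}$, $Y=\Spec k$, and
$F=\oplus_{m\geq0}H^{1}(X,(-)(m))$.  Then $F\cong F_{K}$ for the right exact
kernel $K=\oplus_{m\geq0}\OO(m)[1]$.  For the tower $P_{n}=\OO(-n)$, the
spaces $H^{-1}(X,P_{n}\otimes K)=\oplus_{m}H^{0}(X,\OO(m-n))$ form a strictly
decreasing chain of countable-dimensional spaces.  Its $\limone$ is nonzero,
so $K$ is not complete.  Each summand $\OO(m)[1]$ is complete, since
$H^{0}(X,\OO(m-n))=0$ for $n>m$.  On a coherent sheaf only finitely many
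summands of $F$ are nonzero, so $F$ is also their product in $\Fun$.  As
$T^{!}$ preserves products, $\WW(F)$ is the product
$\prod_{m\geq0}\OO(m)[1]$ in $D(X)$.
\end{example}

\section{The Eilenberg-Watts Transformation and Totally Global Functors}
\label{section.transformation}

This section is devoted to Theorem \ref{thm.presentation}.  Thus $X$ is
separated, $Y$ is affine, and $Z=X\times Y$.

We need only the following description of $W(F)$ and $\Gamma_{F}$ from
\cite[Sections 5 and 6]{N1}.  As $u:U\rightarrow X$ runs over an affine open
cover, $W(F)$ is glued from the Eilenberg-Watts bimodules of the functors
$Fu_{*}$, so that $W(F)(U\times Y)=F(u_{*}\OO_{U})$.  The morphism
$\Gamma_{F}$ is determined by its restrictions to the sets $U\times Y$, which
are the maps
\begin{equation} \label{eqn.gamma}
F(\M)\longrightarrow F(u_{*}u^{*}\M)\cong
\M(U)\otimes_{\OO_{X}(U)}F(u_{*}\OO_{U}).
\end{equation}

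We also use two facts about a quasi-compact separated scheme $Z$.  The functor
$D(\Qcoh Z)\rightarrow D(Z)$ is an equivalence \cite[Corollary 5.5]{BN}, and
every sheaf is a quotient of a flat sheaf \cite[Section 1]{AJL}.  Call a flat
sheaf $\E$ {\it universally acyclic} if $H^{i}(Z,\N\otimes\E)=0$ for all $i>0$
and all sheaves $\N$.  In this case $\Gamma(Z,-\otimes\E)$ is exact, so
$-\otimes_{\OO_{X}}\E$ belongs to $\Bimod(X-Y)$.

\begin{proof}[Proof of Theorem \ref{thm.presentation}]
{\it Step 1: We construct $d$.}  By Proposition \ref{prop.amplitude},
$K=\WW(F)$ lies in $D^{\leq0}(Z)$.  Represent it by a bounded above complex of
flat sheaves.  Tensor this complex with the alternating \v{C}ech resolution of
$\OO_{Z}$ for a finite affine cover, and let $\A^{\bullet}$ be the total
complex.  It is bounded above and represents $K$.  Each $\A^{j}$ is a finite
sum of direct images of flat sheaves on affine open sets, and so is
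universally acyclic.  Since $Z$ has finite cohomological dimension,
\begin{equation} \label{eqn.cech}
H^{i}(Z,\N\lt K)=H^{i}(\Gamma(Z,\N\otimes\A^{\bullet}))
\end{equation}
for every sheaf $\N$.

Put $\E_{1}=\A^{-1}$ and $\E_{0}=\ker(\A^{0}\rightarrow\A^{1})$, and let $d$
be the differential.  The sequence
$$
0\rightarrow\E_{0}\rightarrow\A^{0}\rightarrow\A^{1}\rightarrow\cdots
$$
is exact and finite, and the $\A^{j}$ are flat.  So $\E_{0}$ is flat, and the
sequence remains exact after tensoring with $\N$.  For $i>0$, it follows that
$H^{i}(Z,\N\otimes\E_{0})$ equals (\ref{eqn.cech}), which vanishes because $K$
is right exact.  Thus $\E_{0}$ is universally acyclic.  Taking $i=0$ and
$\N=p^{*}\M$ in (\ref{eqn.cech}) proves (1).

{\it Step 2: We compute $\Gamma_{F}$.}  By construction, $\cok d=\HH^{0}K$.
For an affine open $u:U\rightarrow X$ and a sheaf $\E$ on $Z$, we have
$$
(u_{*}u^{*}\M)\otimes_{\OO_{X}}\E=\M(U)\otimes_{\OO_{X}(U)}\E(U\times Y),
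$$
compatibly with restriction in $U$.  Comparing (1) with (\ref{eqn.gamma}), we
find that $W(F)=\cok d$ and that $\Gamma_{F}$ is induced by
$\E_{0}\rightarrow\cok d$.

Let $\I$ be the image of $p^{*}\M\otimes d$.  Then $\Gamma(Z,\I)$ is the
kernel of
$\Gamma(Z,p^{*}\M\otimes\E_{0})\rightarrow\Gamma(Z,p^{*}\M\otimes W(F))$.
Since the sheaves $p^{*}\M\otimes\E_{j}$ are acyclic, we obtain
\begin{align*}
(\ker\Gamma_{F})(\M)
&=\cok\bigl(\Gamma(Z,p^{*}\M\otimes\E_{1})\rightarrow\Gamma(Z,\I)\bigr)
=H^{1}(Z,\N_{\M}),\\
(\cok\Gamma_{F})(\M)&=H^{1}(Z,\I)=H^{2}(Z,\N_{\M}).
\end{align*}

{\it Step 3: We describe the totally global functors.}  If $F$ is totally
global, then $W(F)=0$, so $d$ is epic.  The sheaf $\V=\ker d$ is then flat,
and
$$
0\rightarrow\N\otimes\V\rightarrow\N\otimes\E_{1}\rightarrow
\N\otimes\E_{0}\rightarrow0
$$
is exact for every sheaf $\N$.  Hence $F\cong H^{1}(Z,p^{*}(-)\otimes\V)$, and
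$H^{i}(Z,-\otimes\V)=0$ for $i\geq2$.

Conversely, let $\V$ be a flat sheaf with this vanishing property.  Then
$H^{1}(Z,-\otimes\V)$ lies in $\Rex(Z)$, so its composite with $p^{*}$ lies in
$\Bimod(X-Y)$.  For a sheaf $\N$ on an affine open $U\subset X$, the sheaf
$p^{*}u_{*}\N\otimes\V$ is a direct image under the affine morphism
$U\times Y\rightarrow Z$, whose source is affine.  So it has no $H^{1}$, and
the composite is totally global.
\end{proof}

\section{Functors with No Global Kernel} \label{section.global}

It remains to prove Theorem \ref{thm.sharp}.  The counterexample combines two
ingredients.  On $X$ we find a sequence of maps which eventually kill each
cohomology class.  On $Y$ we find a sequence of epimorphisms through which no
nonzero map factors simultaneously.

\subsection{Minimal Non-affine Subschemes}
Both ingredients come from the following reduction.

\begin{lemma} \label{lemma.minimal}
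A non-affine qcqs scheme has a minimal non-affine closed subscheme $S$.  It is
integral, and it has the following properties, where $H=H^{1}(S,-)$.
\begin{enumerate}
\item The functor $H$ is nonzero and right exact on $\Qcoh S$.
\item For every nonzero ideal $\I$ and every sheaf $\M$, the map
$H(\I\otimes\M)\rightarrow H(\M)$ is onto.
\item The inclusion $u:U\rightarrow S$ of any affine open set is an affine
morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
If an inverse limit of qcqs schemes along affine maps is affine, then one of
its terms is affine \cite[Tag 01Z6]{Stacks}.  So the intersection of a chain
of non-affine closed subschemes is non-affine, and $S$ exists by Zorn's lemma.
By Serre's criterion, $H\neq0$.

Suppose $\I$ and $\J$ are nonzero ideals with $\I\J=0$.  Every sheaf $\M$ is
an extension of $\M/\I\M$ by $\I\M$.  These are sheaves on proper, hence
affine, closed subschemes, so $H(\M)=0$.  This is a contradiction.  Since an
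ideal of finite type in the nilradical is nilpotent, it follows that $S$ is
reduced, and then that $S$ is irreducible.

Let $\K$ be the sheaf of rational functions on $S$.  Call a sheaf
{\it torsion} if its generic stalk is zero.  A torsion sheaf of finite type
has nonzero annihilator, so it lives on an affine closed subscheme.  By (A),
every torsion sheaf is therefore acyclic and generated by global sections.
For any $\M$, the map $\M\rightarrow\M\otimes\K$ has flasque target and
torsion kernel and cokernel.  Hence $H^{2}(S,\M)=0$, which proves (1).  Part
(2) follows because $\M/\I\M$ is torsion.

For (3), we may assume $U$ is nonempty.  If $\N$ is a sheaf on $U$, then
$R^{1}u_{*}\N$ is torsion.  The Leray spectral sequence gives an exact
sequence
$$
0=H^{1}(U,\N)\rightarrow H^{0}(S,R^{1}u_{*}\N)\rightarrow H^{2}(S,u_{*}\N)=0,
$$
so $R^{1}u_{*}\N=0$.  Thus $H^{1}(U\cap U',\N)=0$ for every affine open $U'$.
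Every sheaf on $U\cap U'$ extends to $U$, so $U\cap U'$ is affine by Serre's
criterion.
\end{proof}

Let $U\subset S$ be a nonempty affine open set, and let $\J$ be an ideal of
finite type with zero set $S\setminus U$.  For $j\geq1$, let
$\LL_{j}\subset\K$ be the sheaf of rational functions $f$ with
$f\J^{j}\subset\OO_{S}$.  It is quasi-coherent because $\J$ is of finite type.
Put $H_{j}=H(\LL_{j}\otimes-)$.  The inclusion $\OO_{S}\subset\LL_{j}$ induces
a natural transformation
$$
\phi_{j}:H\longrightarrow H_{j}.
$$

\begin{lemma} \label{lemma.phi}
Let $\M$ be a sheaf on $S$.
\begin{enumerate}
\item For each $\xi\in H(\M)$, we have $\phi_{j}(\xi)=0$ for all $j\gg0$.
\item If $g:\I\rightarrow\OO_{S}$ is a morphism of sheaves with image in
$\J^{j}$, then $H(g\otimes1):H(\I\otimes\M)\rightarrow H(\M)$ factors through
$\phi_{j}:H(\I\otimes\M)\rightarrow H_{j}(\I\otimes\M)$.
\end{enumerate}
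\end{lemma}

\begin{proof}
The increasing union of the $\LL_{j}$ is $u_{*}\OO_{U}$.  Since $u$ is affine,
$$
\varinjlim H_{j}(\M)=H^{1}(S,u_{*}u^{*}\M)=H^{1}(U,\M)=0,
$$
which proves (1).  In (2), $g$ factors as
$\I\rightarrow\LL_{j}\otimes\I\rightarrow\OO_{S}$, where the second map sends
$f\otimes x$ to $fg(x)$.
\end{proof}

The next lemma is the form of non-exactness of products that we need.  We give
a proof, since \cite{Kanda} assumes that the scheme is noetherian and
divisorial.

\begin{lemma} \label{lemma.nolift}
Let $Y$ be a non-affine qcqs scheme.  There are epimorphisms
$\pi_{j}:\CC_{j}\rightarrow\B$, for $j\geq1$, of nonzero sheaves of finite
type on $Y$, such that any morphism $a:\A\rightarrow\B$ in $\Qcoh Y$ which
factors through every $\pi_{j}$ is zero.
\end{lemma}

\begin{proof}
By adjunction, we may replace $Y$ by a closed subscheme $S$ as in Lemma
\ref{lemma.minimal}.  Choose a cover of $S$ by nonempty affine open sets
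$U_{1},\ldots,U_{r}$, and ideals $\J_{i}$ of finite type with zero sets
$S\setminus U_{i}$.  Put $\B=\OO_{S}$ and $\CC_{j}=\oplus_{i}\J_{i}^{j}$, and
let $\pi_{j}$ be the sum map.  It is epic because the $U_{i}$ cover $S$.

Suppose $a\neq0$ factors through every $\pi_{j}$.  As $\B$ and the $\CC_{j}$
are torsion-free, we may replace $\A$ by its image in $\A\otimes\K$.  Choose
an element $s$ of the generic stalk of $\A$ with $a(s)=1$.  Let $\I$ be the
preimage of $\A$ under $s:\OO_{S}\rightarrow\A\otimes\K$.  This is a nonzero
ideal, and its inclusion $\iota:\I\rightarrow\OO_{S}$ factors through $a$.  So
for each $j$ we can write $\iota=\sum_{i}g_{ij}$, where $g_{ij}$ has image in
$\J_{i}^{j}$.

Let $\xi\in H(\I\otimes\M)$.  By Lemma \ref{lemma.phi}, applied to each
$U_{i}$, we have $H(g_{ij}\otimes1)(\xi)=0$ for all $i$ when $j$ is large.
Hence $H(\iota\otimes1)=0$.  But this map is onto $H(\M)$ by Lemma
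\ref{lemma.minimal}(2).  Thus $H=0$, a contradiction.
\end{proof}

\subsection{Construction of the Functor}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Condition (1) implies (2) by Theorem \ref{thm.main}(1) and Corollary
\ref{cor.affine}.  Condition (2) implies (3), with $F^{i}=\HH^{i}\Phi_{K}$.
We now suppose that neither $X$ nor $Y$ is affine, and we show that (3) fails.

{\it Step 1: We construct $F$.}  Choose a closed subscheme
$\sigma:S\rightarrow X$ as in Lemma \ref{lemma.minimal}, and take $\J$ and
$\phi_{j}:H\rightarrow H_{j}$ on $S$ as in Lemma \ref{lemma.phi}.  Take
$\pi_{j}:\CC_{j}\rightarrow\B$ on $Y$ as in Lemma \ref{lemma.nolift}.  By
Lemma \ref{lemma.phi}(1), the maps $\phi_{j}$ define a natural transformation
$\phi:H\rightarrow\oplus_{j}H_{j}$.  For $\M\in\Qcoh S$, define $F_{S}(\M)$ by
the pullback square
$$
\begin{CD}
F_{S}(\M) @>{(\beta_{j})}>> \oplus_{j}H_{j}(\M)\otimes_{k}\CC_{j}\\
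@V{\alpha}VV @VV{\oplus_{j}1\otimes\pi_{j}}V\\
H(\M)\otimes_{k}\B @>>{\phi\otimes1}> \oplus_{j}H_{j}(\M)\otimes_{k}\B.
\end{CD}
$$
The functor $F_{S}$ is $k$-linear and preserves direct limits.  Since $k$ is a
field, there is an objectwise exact sequence
\begin{equation} \label{eqn.extension}
0\rightarrow\oplus_{j}H_{j}\otimes_{k}\ker\pi_{j}\rightarrow F_{S}
\overset{\alpha}{\rightarrow}H\otimes_{k}\B\rightarrow0.
\end{equation}
Its outer terms are right exact, so $F_{S}$ is right exact.  Thus
$F=F_{S}\sigma^{*}$ belongs to $\Bimod(X-Y)$, and $F\sigma_{*}\cong F_{S}$.

Suppose $F=F^{0}$ for an exact $\delta$-functor $(F^{i})$, and put
$\A=F^{-1}(\sigma_{*}\OO_{S})$.  A class $\xi\in H(\M)=\Ext^{1}(\OO_{S},\M)$
defines an extension
$$
0\rightarrow\M\rightarrow\M_{\xi}\rightarrow\OO_{S}\rightarrow0,
$$
and hence a connecting morphism $\partial_{\xi}:\A\rightarrow F_{S}(\M)$.  The
image of $\partial_{\xi}$ is the kernel of
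$F_{S}(\M)\rightarrow F_{S}(\M_{\xi})$.  For a morphism $g$ with source $\M$,
naturality gives $F_{S}(g)\partial_{\xi}=\partial_{H(g)\xi}$.

Fix a sheaf $\M$, a nonzero class $\xi\in H(\M)$, and a linear form
$\lambda:H(\M)\rightarrow k$ with $\lambda(\xi)=1$.  Put
$$
a=(\lambda\otimes1)\circ\alpha\circ\partial_{\xi}:\A\longrightarrow\B.
$$

{\it Step 2: The morphism $a$ is epic.}  Choose $m\geq1$ such that
$\phi_{j}(\xi)=0$ for $j>m$.  Let
$\CC=\CC_{1}\times_{\B}\cdots\times_{\B}\CC_{m}$, and let
$\pi:\CC\rightarrow\B$ be the projection, which is epic.  Define
$e:\CC\rightarrow F_{S}(\M)$ on a local section $x=(x_{1},\ldots,x_{m})$ by
$$
e(x)=\bigl(\xi\otimes\pi(x),\ (\phi_{j}(\xi)\otimes x_{j})_{j\leq m}\bigr).
$$
The class $\xi$ vanishes in $H(\M_{\xi})$, so each $\phi_{j}(\xi)$ vanishes in
$H_{j}(\M_{\xi})$.  Hence the image of $e$ lies in the image of
$\partial_{\xi}$.  Since $(\lambda\otimes1)\alpha e=\pi$, the morphism $a$ is
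epic.

{\it Step 3: The morphism $a$ factors through every $\pi_{j}$.}  Let
$g:\J^{j}\otimes\M\rightarrow\M$ be the multiplication map.  By Lemma
\ref{lemma.minimal}(2), $\xi=H(g)\xi'$ for some $\xi'$.  By Lemma
\ref{lemma.phi}(2), $H(g)=\mu\phi_{j}$ for a linear map
$\mu:H_{j}(\J^{j}\otimes\M)\rightarrow H(\M)$.  Therefore
$$
a=(\lambda\otimes1)\,\alpha\,F_{S}(g)\,\partial_{\xi'}
=(\lambda\mu\phi_{j}\otimes1)\,\alpha\,\partial_{\xi'}
=\pi_{j}\,(\lambda\mu\otimes1)\,\beta_{j}\,\partial_{\xi'}.
$$
By Lemma \ref{lemma.nolift}, $a=0$.  Since $\B\neq0$, this contradicts Step 2.

{\it Step 4: We prove the last assertion.}  Let $X$ be proper and $Y$
noetherian.  Then $S$ has positive dimension, so it contains an integral
proper curve.  By minimality, $S$ is that curve.  We may take
$\J=\OO_{S}(-\Delta)$ for an ample effective Cartier divisor $\Delta$, so that
$\LL_{j}=\OO_{S}(j\Delta)$.  For coherent $\M$, the spaces $H(\M)$ and
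$H_{j}(\M)$ are finite-dimensional, and $H_{j}(\M)=0$ for $j\gg0$.  By
(\ref{eqn.extension}), $F$ preserves coherence.

Finally, let $u:U\rightarrow X$ be the inclusion of an affine open set and let
$\N$ be a sheaf on $U$.  Since $X$ is separated, $\sigma^{*}u_{*}\N$ and its
twists by the $\LL_{j}$ are direct images from the affine open set $U\cap S$.
They have no $H^{1}$, so $Fu_{*}=0$ by (\ref{eqn.extension}).
\end{proof}

\begin{example}
Let $X=Y=\mathbb{P}^{1}$, with coordinates $x_{0},x_{1}$ and $y_{0},y_{1}$.
In the construction above one can take
\begin{align*}
\phi_{j}&=x_{0}^{j}:H^{1}(X,\M)\longrightarrow H^{1}(X,\M(j)),\\
\pi_{j}&=(y_{0}^{j},y_{1}^{j}):\OO_{Y}(-j)^{\oplus2}\longrightarrow\OO_{Y}.
\end{align*}
The resulting functor is totally global and preserves coherence, but it is not
of the form $F_{K}$.  In particular, the description in \cite{N1} of such
functors as direct sums of cohomologies does not survive when the target
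$\Spec k$ is replaced by $\mathbb{P}^{1}$.
\end{example}

\end{document}
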